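\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\pp}{\mathcal P}
\newcommand{\qq}{\mathcal Q}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the size-sensitive inequality for cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\aaa,\bb$ be families of $k$-subsets of an $n$-set, $n\ge 2k$, such that every member of $\aaa$ meets every member of $\bb$. Frankl and Kupavskii showed that if $|\bb|\ge\binom{n-1}{k-1}+\binom{n-i}{k-i+1}$ for some $3\le i\le k+1$, then
$$|\aaa||\bb|\le\Bigl(\binom{n-1}{k-1}+\binom{n-i}{k-i+1}\Bigr)\Bigl(\binom{n-1}{k-1}-\binom{n-i}{k-1}\Bigr).$$
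We give a one-page proof of a stronger inequality, valid for $i=2$ as well. It uses only the Kruskal--Katona theorem and double counting.
\end{abstract}

\section{Introduction}

We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$, abbreviate $[1,n]$ to $[n]$, and denote the collection of $k$-subsets of $[n]$ by $\binom{[n]}k$. Families $\aaa,\bb\subset\binom{[n]}k$ are \textit{cross-intersecting} if no member of $\aaa$ is disjoint from a member of $\bb$. Throughout, $n\ge 2k$ and
$$N=\binom{n-1}{k-1}.$$

The Erd\H os--Ko--Rado theorem \cite{EKR} says that a family of pairwise intersecting $k$-subsets of $[n]$ has at most $N$ members. Pyber extended it to two families.

\begin{thm*}[Pyber \cite{P}]
Any cross-intersecting $\aaa,\bb\subset\binom{[n]}k$ satisfy $|\aaa||\bb|\le N^2$.
\end{thm*}

When one of the families has more than $N$ members, the bound can be improved. The relevant constructions are the following.

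\medskip
\noindent\textbf{Example.} For $2\le i\le k+1$ put
$$\aaa_i=\Bigl\{A\in\tbinom{[n]}k: 1\in A\text{ and }A\cap[2,i]\ne\emptyset\Bigr\},\qquad
\bb_i=\Bigl\{B\in\tbinom{[n]}k: 1\in B\text{ or }[2,i]\subset B\Bigr\}.$$
This pair is cross-intersecting, and
$$|\aaa_i|=N-\binom{n-i}{k-1},\qquad |\bb_i|=N+\binom{n-i}{k-i+1}.$$

\begin{thm}[Frankl--Kupavskii \cite{FK}]\label{thm1}
Let $n\ge 2k$ and $3\le i\le k+1$. If $\aaa,\bb\subset\binom{[n]}k$ are cross-intersecting and $|\bb|\ge|\bb_i|$, then
\begin{equation}\label{eq1}
|\aaa||\bb|\le|\aaa_i||\bb_i|.
\end{equation}
\end{thm}

The proof in \cite{FK} treats four ranges of $|\aaa|$ separately. Besides the Kruskal--Katona theorem, it uses Lov\'asz's version of that theorem for real arguments, a matching proof of an inequality of Frankl and Tokushige \cite{FT}, and a series of estimates for products of binomial coefficients. Wu and Zhang \cite[Theorem 3.7]{WZ} later obtained Theorem \ref{thm1} as a special case of a result that allows two uniformities and further thresholds.

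The purpose of this note is to give a short proof of Theorem \ref{thm1}. We derive it from a stronger statement: on average, each set by which $\bb$ exceeds $|\bb_i|$ costs the other family at least $|\aaa|/N$ sets.

\begin{thm}\label{thm2}
Let $n\ge 2k\ge4$ and $2\le i\le k+1$. If $\aaa,\bb\subset\binom{[n]}k$ are cross-intersecting and $|\bb|\ge|\bb_i|$, then
\begin{equation}\label{eq2}
|\aaa_i|-|\aaa|\ \ge\ \frac{|\aaa|}{N}\,\bigl(|\bb|-|\bb_i|\bigr).
\end{equation}
\end{thm}

The tools are not new. The passage to the lexicographic order is due to Hilton \cite{H}. Biregular disjointness graphs on blocks like those below appear in \cite{FK}, and were developed into a general method by Kupavskii and Zakharov \cite{KZ}. The closest earlier argument is that of Wu and Zhang \cite{WZ}. They too compare the numbers of sets lost and gained in such blocks. They cut each block into a sequence of pieces, the first of which is the one in our Case 2, and use chains of inequalities between ratios of binomial coefficients.

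What we add is the rate $|\aaa|/N$ in \eqref{eq2}. This single rate works for all blocks, so their contributions can simply be summed. It is immediate for all blocks but two, and each of those needs only one cut. The estimates for these two blocks reduce to the line \eqref{eq5}.

\section{Preliminaries}

For distinct sets $F,G$ of equal size, $F$ precedes $G$ in the \textit{lexicographic} order if $\min(F\triangle G)\in F$, and in the \textit{colex} order if $\max(F\triangle G)\in G$. The \textit{$k$-shadow} of a family consists of the $k$-sets contained in at least one of its members. The following is the only result that we quote in proving Theorems \ref{thm1} and \ref{thm2}.

\begin{thm*}[Kruskal \cite{Kr}, Katona \cite{Ka}]
Let $k\le l\le n$. Among the subfamilies of $\binom{[n]}l$ of a given size, the initial segment of the colex order has the smallest $k$-shadow.
\end{thm*}

\begin{lem}[Hilton \cite{H}]\label{lem3}
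For any cross-intersecting $\aaa,\bb\subset\binom{[n]}k$ there is a cross-intersecting pair with the same two sizes whose second family is a lexicographic initial segment.
\end{lem}

\begin{proof}
The $k$-sets that miss some member of $\bb$ form the $k$-shadow of $\{[n]\setminus B:B\in\bb\}$. Taking complements and then reversing the order of $[n]$ turns the lexicographic order into the colex order. So this shadow does not grow when $\bb$ is replaced by the lexicographic initial segment of the same size. Hence at least $|\aaa|$ $k$-sets meet all members of that segment.
\end{proof}

Next comes the standard double count.

\begin{lem}\label{lem4}
Let $\aaa,\bb\subset\binom{[n]}k$ be cross-intersecting, and let $[m]=S\sqcup T$ with $|S|,|T|\le k$. Let $\pp$ and $\qq$ consist of the sets $F\in\binom{[n]}k$ with $F\cap[m]=S$ and with $F\cap[m]=T$, respectively. Then
$$|\pp\setminus\aaa|\ge\frac{|\pp|}{|\qq|}\,|\bb\cap\qq|.$$
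\end{lem}

\begin{proof}
There are disjoint pairs $(P,Q)\in\pp\times\qq$, because $(k-|S|)+(k-|T|)\le n-m$. Choose one uniformly at random. By symmetry under permutations of $[m+1,n]$, the set $P$ is uniform in $\pp$ and $Q$ is uniform in $\qq$. The event $Q\in\bb$ implies the event $P\notin\aaa$. Comparing their probabilities gives the inequality.
\end{proof}

Finally, the complement of a $k$-set has at least $k$ elements. Therefore, for cross-intersecting $\aaa,\bb$ and any $T\subset[n]$ with $|T|\le k$,
\begin{equation}\label{eq3}
\text{if $\bb$ contains all $k$-sets containing $T$, then every $A\in\aaa$ meets $T$.}
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1} modulo Theorem \ref{thm2}}

By \eqref{eq2} and $|\bb_i|\ge N$,
$$|\aaa|\bigl(|\bb|-|\bb_i|\bigr)\le|\bb_i|\bigl(|\aaa_i|-|\aaa|\bigr).$$
Adding $|\aaa||\bb_i|$ to both sides gives \eqref{eq1}. \qed

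\subsection{Proof of Theorem \ref{thm2}}

By Lemma \ref{lem3} we may take $\bb$ to be a lexicographic initial segment. Since $\bb_i$ is one too, $\bb_i\subset\bb$. Then \eqref{eq3}, with $T=\{1\}$ and $T=[2,i]$, gives $\aaa\subset\aaa_i$. In particular, $\alpha:=|\aaa|/N\le1$ is the proportion of the $k$-sets containing $1$ that lie in $\aaa$.

For $2\le t\le k+2$ define the blocks
$$\pp_t=\Bigl\{F\in\tbinom{[n]}k:F\cap[t]=\{1,t\}\Bigr\},\qquad
\qq_t=\Bigl\{F\in\tbinom{[n]}k:F\cap[t]=[2,t-1]\Bigr\}.$$
The blocks $\pp_2,\dots,\pp_i$ partition $\aaa_i$, and $\qq_2,\dots,\qq_i$ partition $\binom{[n]}k\setminus\bb_i$. Thus \eqref{eq2} follows by summation once we show that
\begin{equation}\label{eq4}
|\pp_t\setminus\aaa|\ge\alpha\,|\bb\cap\qq_t|\qquad\text{for }2\le t\le i.
\end{equation}
By Lemma \ref{lem4}, inequality \eqref{eq4} holds whenever $\alpha\le r_t$, where
$$r_t:=\frac{|\pp_t|}{|\qq_t|}=\binom{n-t}{k-2}\Big/\binom{n-t}{k-t+2}.$$
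For $t\ge4$ we have $r_t\ge1\ge\alpha$, since $k-t+2\le k-2$ and the sum of these two numbers is at most $n-t$. So we may assume that $t\in\{2,3\}$ and $\bb\cap\qq_t\ne\emptyset$.

Put $p=\frac{k-1}{n-1}$. Among the $k$-sets containing $1$, a proportion $p$ contain a given further element, and a proportion $p\cdot\frac{k-2}{n-2}\le p^2$ contain two given further elements. Moreover,
\begin{equation}\label{eq5}
r_2=\frac{k(k-1)}{(n-k)(n-k-1)}\ge p^2,\qquad r_3=\frac{k-1}{n-k-1}\ge\frac p{1-p}\ge p+p^2.
\end{equation}

\medskip
\noindent\textbf{Case 1.} \textit{Some $B\in\bb\cap\qq_t$ does not contain $t+1$.} We check that $\alpha\le r_t$.

If $t=2$, then $B\cap[3]=\emptyset$. All $k$-sets meeting $[3]$ precede $B$, and so lie in $\bb$. By \eqref{eq3}, every $A\in\aaa$ contains $2$ and $3$. Hence $\alpha\le p^2\le r_2$.

If $t=3$, then $B\cap[4]=\{2\}$. All $k$-sets containing $\{2,3\}$ or $\{2,4\}$ precede $B$, and so lie in $\bb$. By \eqref{eq3}, every $A\in\aaa$ contains $2$ or contains both $3$ and $4$. Hence $\alpha\le p+p^2\le r_3$.

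\medskip
\noindent\textbf{Case 2.} \textit{Every $B\in\bb\cap\qq_t$ contains $t+1$.} Apply Lemma \ref{lem4}, with $m=t+1$, to
$$\pp=\{F\in\pp_t:t+1\notin F\},\qquad\qq=\{F\in\qq_t:t+1\in F\}.$$
Here $\bb\cap\qq=\bb\cap\qq_t$ and $|\pp|/|\qq|=\binom{n-t-1}{k-2}\big/\binom{n-t-1}{k-t+1}=r_{t+1}$. Therefore
$$|\pp_t\setminus\aaa|\ge|\pp\setminus\aaa|\ge r_{t+1}|\bb\cap\qq_t|,$$
and it suffices to check that $\alpha\le r_{t+1}$. For $t=3$ this holds because $r_4=1$. For $t=2$, the family $\bb$ has a member disjoint from $[2]$, so it contains all $k$-sets containing $2$. By \eqref{eq3}, every $A\in\aaa$ contains $2$, and $\alpha\le p\le r_3$.

\medskip
This proves \eqref{eq4}, and with it the theorem. \qed

\subsection{Two consequences}

Pyber's inequality was not used above, and it follows at once. It is trivial if $k=1$ or if both families have at most $N$ members. Otherwise, say, $|\bb|\ge N+1=|\bb_{k+1}|$, and \eqref{eq1} gives $|\aaa||\bb|\le(N+1)(N-1)$.

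For completeness we also recover the companion result of \cite{FK}. The deduction is the one given there. It needs a theorem of M\"ors \cite{M} for the single value $|\bb|=N$: if $1\le k<l\le n$ and $\mathcal G\subset\binom{[n]}l$ has $\binom{n-1}l$ members whose union is $[n]$, then the $k$-shadow of $\mathcal G$ has size at least $\binom{n-1}k+\binom{l-1}{k-1}$.

\begin{cor*}[{\cite[Theorem 1]{FK}}]
Let $n>2k>0$, and let $\aaa,\bb\subset\binom{[n]}k$ be cross-intersecting. If $|\bb|\ge N$ and no element lies in all members of $\bb$, then
$$|\aaa||\bb|\le(N+1)\Bigl(N-\binom{n-k-1}{k-1}\Bigr).$$
\end{cor*}

\begin{proof}
For $k=1$ both sides are zero, so let $k\ge2$. If $|\bb|>N$, use Theorem \ref{thm1} with $i=k+1$. If $|\bb|=N$, apply the theorem of M\"ors with $l=n-k$ to the complements of the members of $\bb$. Their $k$-shadow is disjoint from $\aaa$, so $|\aaa|\le N-\binom{n-k-1}{k-1}$.
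\end{proof}

\end{document}
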